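\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newenvironment{demo}[1]{\par\smallskip{\bf #1.}}{\par\smallskip}
\def\on{\operatorname}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\n{\mathfrak n}
\def\s{\mathfrak s}
\def\I{\mathcal I}
\def\om{\omega}
\def\Om{\Omega}
\def\p{\partial}
\begin{document}
\title{Higher modular classes and deformations of foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Heitsch, certain secondary classes of foliations are rigid.
We prove the converse for deformations of finite order. For every
codimension $q$ and every order $N>q$, one transversely affine foliation of
a closed manifold has a deformation along which all the other classes, in
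all degrees, vary independently. There is also a version for unimodular
deformations, and an application to Lie algebroid homology.
\end{abstract}

\maketitle

\section{Introduction}

The modular class of a Lie algebroid \cite{ELW} compares two divergences.
Grabowski, Marmo and Michor, who gave it this form, end their paper
\cite{GMM} by pointing to the higher classes of Fernandes and Crainic
\cite{Fe}, \cite{Cr}. For the Lie algebroid of a foliation of codimension
$q$, these are represented by Chern--Simons forms $y_i$ of a Bott
connection. Suitable products $y_Ic_J$ with Chern forms are closed on the
whole manifold. They represent the secondary classes of the foliation
\cite{BH}, the first one being the Godbillon--Vey class.

Which of them change when the foliation is deformed? Heitsch \cite{He1}
divided the standard basis into two parts and proved that one part is rigid.
The classes in the other part are called variable, and the problem is to
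show that they do vary. Thurston \cite{Th} did this for $q=1$. Many further
classes were varied by Heitsch \cite{He3}, Rasmussen \cite{Ra} and Hurder
\cite{Hu1}, and families of independent classes of high degree were found by
Baker \cite{Ba} and Kamber and Tondeur \cite{KT}. The explicit examples are
locally homogeneous or derived from locally homogeneous ones, and they reach
only part of the basis; see the survey \cite{Hu2}. The infinitesimal theory
goes back to Gelfand, Feigin and Fuks \cite{GFF} and to Heitsch \cite{He2};
for recent work see Asuke \cite{As}. It places the derivatives of the
classes in universal complexes, but this does not show that they are
non-zero on any manifold. To our knowledge the converse of the rigidity
theorem has been open, for general $q$, even for infinitesimal deformations.

We prove this converse for deformations of arbitrarily high finite order
(Theorem \ref{main}). A single deformation, on a single closed manifold,
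moves all variable classes independently. There are at least $2^{q-1}p(q)$
such classes, where $p$ is the partition function, and their degrees range
from $2q+1$ to $q^2+2q$. No restriction on the codimension or on the degree
is needed. The classes not involving $y_1$ vary independently even along a
deformation whose modular class vanishes identically. We also get $2^qp(q)$
independent classes in the homology of the deformed Lie algebroid.

The examples come from polynomial vector fields, which generate a nilpotent
Lie algebra once they are multiplied by a nilpotent parameter. This algebra
is normalized by the whole of $SL(q,\R)$, and that is what gives access to
the classes of high degree. The use of cocompact lattices to produce the
extra factors $y_i$ is classical \cite{Ba}, \cite{KT}. So is the use of
$GL(q,\R)$-invariance for cochains on vector fields, which is due to Gelfand
and Fuks (see \cite{Go}).

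We do not prove that our deformations extend to smooth families of
foliations. The variation problem for such families, and the question
whether all secondary classes are independent for actual foliations, are not
settled here.

\section{Deformations and secondary classes}

\subsection{Deformations of finite order}\label{def}
Put $V=\R^q$ and $\R_N=\R[t]/(t^{N+1})$. Let $\mathcal A(M)$ be the algebra
of forms on a manifold $M$, and extend $d$ linearly over $\R_N$. A
\emph{deformation of order $N$} of a framed foliation of codimension $q$ is
a 1-form $\theta=\theta_0+t\theta_1+\dots+t^N\theta_N$ with values in
$V\otimes\R_N$, such that $\theta_0$ is surjective at every point and
\begin{equation}\label{bott}
d\theta+\om\wedge\theta=0
\end{equation}
for some 1-form $\om=\om_0+t\om_1+\cdots$ with values in
$\mathfrak{gl}(V)\otimes\R_N$. We call $\om$ a \emph{Bott connection}. The
foliation being deformed is $\ker\theta_0$. It is \emph{transversely affine}
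if $\om_0$ can be chosen flat. Every smooth family of framed foliations
gives a deformation of order $N$, by Taylor expansion.

The components $\theta^1,\dots,\theta^q$ of $\theta$ are locally part of a
basis of 1-forms over $\R_N$. They generate a differential ideal
$\I\subset\mathcal A(M)\otimes\R_N$ with $\I^{q+1}=0$. Differentiating
\eqref{bott} gives $\Om\wedge\theta=0$ for the curvature
$\Om=d\om+\om\wedge\om$. Hence the entries of $\Om$ belong to $\I$.

The kernel $F_t$ of $\theta$ in $TM\otimes\R_N$ is a Lie algebroid over the
ring $\R_N$. Its modular class is represented, up to sign, by the
restriction of $\on{tr}\om$. We call the deformation \emph{unimodular} if
$\theta^1\wedge\dots\wedge\theta^q$ is closed. This holds when
$\on{tr}\om=0$.

\subsection{The secondary classes}\label{classes}
Define invariant polynomials on $\mathfrak{gl}(V)$ by
$\det(1+sB)=\sum_i s^ic_i(B)$. We use the same letter for a homogeneous
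polynomial and for its symmetric multilinear form. For two connection forms
$\om',\om$ put
$$c_i(\om',\om)=i\int_0^1c_i(\om-\om',\Om^s,\dots,\Om^s)\,ds,$$
where $\Om^s$ is the curvature of $\om'+s(\om-\om')$. The differential of
this form is $c_i(\Om)-c_i(\Om')$, and
\begin{equation}\label{cs}
c_i(0,\om)=c_i(0,\om')+c_i(\om',\om)+\text{an exact form}.
\end{equation}

For $I=(i_1<\dots<i_a)$ and $J=(j_1\le\dots\le j_b)$ write
$y_I=y_{i_1}\cdots y_{i_a}$, $c_J=c_{j_1}\cdots c_{j_b}$ and
$|J|=j_1+\dots+j_b$. The truncated Weil algebra is
$$W_q=\textstyle\bigwedge(y_1,\dots,y_q)\otimes
\R[c_1,\dots,c_q]/(c_J:|J|>q),\qquad dy_i=c_i .$$
Since $\I^{q+1}=0$, the substitution $y_i\mapsto c_i(0,\om)$,
$c_i\mapsto c_i(\Om)$ is a homomorphism of differential algebras. It induces
$$\Delta:H^*(W_q)\to H^*(M)\otimes\R_N .$$
Two Bott connections differ by a form with entries in $\I$, so the usual
homotopy argument shows that $\Delta$ does not depend on $\om$.

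By Vey's theorem \cite{Go}, the monomials
\begin{equation}\label{vey}
y_Ic_J,\qquad I\ne\emptyset,\quad i_1\le j_1,\quad |J|\le q<i_1+|J|,
\end{equation}
form a basis of $H^*(W_q)$ in positive degrees. Such a class is called
\emph{variable} if $i_1+|J|=q+1$, and \emph{rigid} otherwise.

For foliations without a framing one uses the subalgebra $WO_q$ generated by
the $c_i$ and by the $y_i$ with $i$ odd. Its variable classes are the
$y_Ic_J$ with $i_1+|J|=q+1$, where $I$ consists of odd numbers and $i_1$
does not exceed any odd member of $J$.

We recall Heitsch's argument \cite{He1}, in the present setting.

\begin{lemma}\label{rigid}
If $u$ is rigid, then $\Delta(u)$ does not depend on $t$.
\end{lemma}

\begin{demo}{Proof}
Adjoin $dt$ to $\mathcal A(M)\otimes\R_N$, with the relation $t^Ndt=0$, and
use the total differential. The curvature of $\om$ becomes
$\Om+dt\wedge\p_t\om$. Its entries lie in the ideal generated by $\I$ and
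$dt$, whose power of exponent $q+2$ is zero. If $i_1+|J|\ge q+2$, the form
corresponding to $y_Ic_J$ is therefore closed for the total differential.
The $dt$-component of this equation says that $\p_t\Delta(u)=0$ modulo
$t^N$. \qed
\end{demo}

\section{A homogeneous deformation}

\subsection{The Lie algebra}\label{alg}
From now on $N\ge q+1$. We treat two cases at once. Let $\g$ be either the
Lie algebra of all polynomial vector fields on $V$, or that of the
divergence-free ones, with the bracket $[X,Y]=DX\cdot Y-DY\cdot X$. It is
graded, $\g=\bigoplus_{j\ge-1}\g_j$, where the fields in $\g_j$ are
homogeneous of polynomial degree $j+1$. Thus $\g_{-1}=V$, while $\g_0$ is
$\mathfrak{gl}(V)$ or $\mathfrak{sl}(V)$ with the matrix commutator. In both
cases $GL(V)$ acts on $\g$ by $(g\cdot X)(x)=gX(g^{-1}x)$.

Put $\s=\mathfrak{sl}(V)$ and consider the subalgebras
$$\n=V\oplus\bigoplus_{m=1}^N\ \bigoplus_{j=-1}^{2qm}t^m\g_j,
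\qquad \h=\s\ltimes\n$$
of $\g\otimes\R_N$. They are finite-dimensional, defined over $\Q$, and
invariant under $GL(V)$. Giving $t^m\g_j$ the weight $(2q+1)m-j$ defines a
positive grading of $\n$, so $\n$ is nilpotent.

The inclusion $\h\to\g\otimes\R_N$ is a 1-cochain on $\h$ which satisfies
the Maurer--Cartan equation. Denote its components in degrees $-1,0,1$ by
$\theta,\om,\phi$. In the Chevalley--Eilenberg complex $C^*(\h)$ we have
\begin{equation}\label{mc}
d\theta+\om\wedge\theta=0,\qquad
\Om:=d\om+\om\wedge\om=-[\theta,\phi].
\end{equation}
Here $\theta_0$ and $\om_0$ are the projections of $\h$ onto $V$ and $\s$,
and $\phi$ is divisible by $t$. So $\om_0$ is flat and
$\Om=t\Om_1+O(t^2)$. Explicitly,
\begin{equation}\label{first}
\om_1(tX)=DX(0),\qquad \Om_1(w,tX)=\p_wDX(0)\qquad(w\in V),
\end{equation}
and $\om_1$, $\Om_1$ vanish on all other summands, respectively pairs of
summands, of $\h$.

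To turn these cochains into forms we need a compact quotient. We get one by
enlarging $\h$.

\begin{lemma}\label{lattice}
There are a connected Lie group $H$, a discrete cocompact subgroup $\Gamma$,
and a surjective homomorphism $\on{Lie}(H)\to\h$ such that the induced map
$H^*(\h)\to H^*(\Gamma\backslash H)$ is injective.
\end{lemma}

\begin{demo}{Proof}
Choose a central division algebra $D$ of degree $q$ over $\Q$ which splits
over $\R$. For instance, take the local invariants $1/q$ and $-1/q$ at two
finite primes and $0$ elsewhere. Then $D$ splits over the real algebraic
numbers, and hence over a number field $E\subset\R$. The $\Q$-group
$S=SL_1(D)$ becomes $SL_q$ over $E$. It therefore acts algebraically on
$\n_\Q\otimes E$, regarded as a nilpotent Lie algebra over $\Q$. Let $H$ be
the group of real points of $S\ltimes\exp(\n_\Q\otimes E)$.

This semidirect product has no non-trivial characters. All its rational
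unipotent elements lie in its unipotent radical, since $D$ has no non-zero
nilpotent elements. Under these two conditions an arithmetic subgroup
$\Gamma$ is cocompact in $H$, by the criterion of Borel--Harish-Chandra and
Mostow--Tamagawa \cite{BHC}, \cite{MT}.

The inclusion $E\subset\R$ splits off a factor $\R$ of $E\otimes_\Q\R$.
Hence $\on{Lie}(H)=\s\ltimes(\n\oplus\n')$ for an ideal $\n'$, with the
given action of $\s$ on $\n$. So $\h$ is a retract of $\on{Lie}(H)$, and its
cohomology injects into that of $\on{Lie}(H)$. Finally, $H$ is unimodular
because it has a lattice. By Poincar\'e duality for $\on{Lie}(H)$, a
non-zero class of left invariant forms can be multiplied by another one to
give a volume form. Thus it remains non-zero on the closed manifold
$\Gamma\backslash H$. \qed
\end{demo}

We put $M=\Gamma\backslash H$ and regard cochains on $\h$ as forms on $M$.
By \eqref{mc}, $\theta$ is a deformation of order $N$ of a transversely
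affine foliation of $M$. It is unimodular when $\g$ consists of
divergence-free fields.

\subsection{Cocycles on the nilpotent part}\label{tau}
For a $GL(V)$-invariant polynomial $Q$ of degree $q+1$ on $\g_0$ put
$$\tau_Q=Q(\om_1,\Om_1,\dots,\Om_1)\in C^{2q+1}(\n).$$
This cochain is $GL(V)$-invariant. On $\n$ we have $d\om_1=\Om_1$, so
$d\tau_Q=Q(\Om_1)$. This is zero, because each of the $q+1$ factors $\Om_1$
contains a component of $\theta_0$. Thus $\tau_Q$ is a cocycle.

If $i+|J|=q+1$, then
\begin{equation}\label{prod}
[\,c_i(\om_1,\Om_1,\dots,\Om_1)\,c_J(\Om_1)\,]=[\tau_{c_ic_J}]
\quad\text{in }H^*(\n).
\end{equation}
Indeed, in the free differential algebra on the components of $\om_1$ both
expressions have the differential $(c_ic_J)(d\om_1)$, and that algebra is
acyclic in positive degrees.

The next statement is the main step. In its proof the $q+1$ frequencies with
sum zero can span $V^*$, whereas the $q$ frequencies which remain after
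taking one bracket cannot.

\begin{theorem}\label{key}
The map $Q\mapsto[\tau_Q]\in H^{2q+1}(\n)$ is injective.
\end{theorem}

\begin{demo}{Proof}
Suppose that $\tau_Q=d\psi$. The group $GL(V)$ acts semisimply on $C^*(\n)$,
so we may assume that $\psi$ is invariant.

First we remove the bound on the degrees in the definition of $\n$. Let
$\tilde\n=V\oplus\bigoplus_{m=1}^Nt^m\g$. Extend $\psi$ to $\tilde\n$ by
zero on the summands $t^m\g_j$ with $j>2qm$, and define $\tau_Q$ on
$\tilde\n$ by \eqref{first}. Both $\tau_Q$ and $d\psi$ are invariant under
scalar matrices. So they vanish on homogeneous arguments unless the degrees
$j$ of these add up to zero. There are $2q+1$ arguments, each of degree at
least $-1$. In the remaining case each of them has degree at most $2q$ and
thus lies in $\n$. Hence $\tau_Q=d\psi$ holds on $\tilde\n$.

Both sides depend only on finite jets at the origin. We may therefore
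evaluate them on plane waves $e^{m}v$, where $m\in V^*$ and $v\in V$. In the
divergence-free case we require $m(v)=0$ throughout. Let $w_1,\dots,w_q$ be
the standard basis of $V$ and take
$$X_i=e^{m_i}v_i\quad(i=0,\dots,q),\qquad m_0+\dots+m_q=0 .$$
We evaluate both sides on $(w_1,\dots,w_q,tX_0,\dots,tX_q)$.

Consider the terms of $d\psi$. The $w_a$ commute with each other. Since
$[w_a,X_i]=-m_i(w_a)X_i$, the terms containing a bracket with a fixed $w_a$
add up to a multiple of $\sum_im_i(w_a)=0$. Finally,
$$[X_i,X_j]=e^{m_i+m_j}\bigl(m_i(v_j)v_i-m_j(v_i)v_j\bigr)$$
is again a plane wave. So every remaining term has, up to sign, the form
$$f(u_1,\dots,u_q)=
\psi(w_1,\dots,w_q,\,t^2e^{n_1}u_1,\,te^{n_2}u_2,\dots,te^{n_q}u_q),
\qquad \sum_{k=1}^qn_k=0 .$$
The $q$ covectors $n_k$ are dependent, so they annihilate a vector $z\ne0$.
Let $g_s\in GL(V)$ multiply $z$ by $s$ and be the identity on a fixed
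complement of $\R z$. It fixes every $n_k$ and multiplies
$w_1\wedge\dots\wedge w_q$ by $s$. The invariance of $\psi$ gives
$$f(u_1,\dots,u_q)=s\,f(g_su_1,\dots,g_su_q)\qquad(s\ne0).$$
The right hand side is a polynomial in $s$ without constant term. Letting
$s\to0$ shows that $f=0$. Thus $d\psi$ vanishes on our arguments.

Now we compute $\tau_Q$. Put $B_i=v_i\otimes m_i\in\g_0$. By \eqref{first},
$\om_1(tX_i)=B_i$ and $\Om_1(w,tX_i)=m_i(w)B_i$. Up to a non-zero constant,
the value of $\tau_Q$ is therefore
$$Q(B_0,\dots,B_q)\sum_{i=0}^q(-1)^i
\det(m_0,\dots,\widehat{m_i},\dots,m_q).$$
Since $\sum m_i=0$, every summand equals $\det(m_1,\dots,m_q)$. Consequently
$Q(B_0,\dots,B_q)=0$ whenever $\sum m_i=0$ and $m_1,\dots,m_q$ are
independent.

If $m_0,\dots,m_q$ are arbitrary covectors in general position, they satisfy
a linear relation in which no coefficient is zero. So they can be rescaled
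to have sum zero. By multilinearity and continuity, $Q(B_0,\dots,B_q)=0$ for
all matrices $B_i\in\g_0$ of rank one. These span $\g_0$ in both cases, and
hence $Q=0$. \qed
\end{demo}

\section{Variation of the secondary classes}

\subsection{The leading term}\label{lead}
Let $\om$ be a Bott connection for which $\om_0$ is flat, as in our example.
Put $\eta=\om-\om_0$ and
$$b_i=c_i(0,\om_0),\qquad \tilde y_i=c_i(\om_0,\om).$$
Then $db_i=0$ and $d\tilde y_i=c_i(\Om)$. The curvature of $\om_0+s\eta$ is
$s\Om+(s^2-s)\eta\wedge\eta$, which equals $st\Om_1+O(t^2)$. Therefore
\begin{equation}\label{order}
\begin{split}
\tilde y_i&=t^i\,c_i(\om_1,\Om_1,\dots,\Om_1)+O(t^{i+1}),\\
c_J(\Om)&=t^{|J|}c_J(\Om_1)+O(t^{|J|+1}).
\end{split}
\end{equation}

Take a monomial $y_Ic_J$ with $i_1+|J|=q+1$. By \eqref{cs}, the form
$c_i(0,\om)$ differs from $b_i+\tilde y_i$ by an exact form. We have
$c_i(\Om)c_J(\Om)=0$ for every $i\in I$. So if one factor $y_i$ is omitted
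the rest of the product is still closed, and these exact forms do not affect
the class. Thus $\Delta(y_Ic_J)$ is represented by
$$(b_{i_1}+\tilde y_{i_1})\cdots(b_{i_a}+\tilde y_{i_a})\,c_J(\Om).$$
Expand this product. The term without any $\tilde y_i$ is exact, because $J$
is not empty and $c_{j_1}(\Om)=d\tilde y_{j_1}$. By \eqref{order}, all other
terms are divisible by $t^{q+1}$. Only the term whose sole factor
$\tilde y_i$ is $\tilde y_{i_1}$ can fail to be divisible by $t^{q+2}$. We
obtain
\begin{equation}\label{formula}
\Delta(y_Ic_J)=t^{q+1}\bigl[\,c_{i_1}(\om_1,\Om_1,\dots,\Om_1)\,
c_J(\Om_1)\;b_{i_2}\cdots b_{i_a}\bigr]+O(t^{q+2}).
\end{equation}

\begin{theorem}\label{main}
Let $q\ge1$ and $N\ge q+1$. There is a closed manifold $M$ with a
deformation of order $N$ of a transversely affine framed foliation of
codimension $q$, such that:
\begin{enumerate}
\item[(a)] $\Delta(u)=0$ for every rigid class $u$ of $W_q$;
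\item[(b)] for the variable classes $u$ of $W_q$ we have
$\Delta(u)=t^{q+1}\delta(u)+O(t^{q+2})$, and the classes $\delta(u)$ are
linearly independent in $H^*(M)$;
\item[(c)] statement \textup{(b)} also holds for the variable classes of
$WO_q$.
\end{enumerate}
There is also a unimodular deformation of this kind, for which \textup{(a)}
holds, and \textup{(b)}, \textup{(c)} hold for the variable classes with
$i_1\ge2$.
\end{theorem}

\begin{demo}{Proof}
Use the deformation of Section 3. At $t=0$ the curvature vanishes, so (a)
follows from Lemma \ref{rigid}.

By Lemma \ref{lattice}, it suffices to prove that the coefficients in
\eqref{formula} are independent in $H^*(\h)$. As $\s$ is semisimple, the
theorem of Hochschild and Serre \cite{HS} says that multiplication of
cochains gives an isomorphism
$$H^*(\n)^{\s}\otimes H^*(\s)\cong H^*(\h).$$
Here $\s$-invariant cochains on $\n$ are extended to $\h$ so that they
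vanish when one argument lies in $\s$. Moreover, $H^*(\s)$ is the exterior
algebra on $b_2,\dots,b_q$. In view of \eqref{prod}, the coefficient in
\eqref{formula} corresponds to
$$[\tau_{c_{i_1}c_J}]\otimes b_{i_2}\cdots b_{i_a}.$$

A variable class is determined by the monomial $c_{i_1}c_J$ together with
$(i_2,\dots,i_a)$. Indeed, $i_1$ is the smallest index in this monomial in
the case of $W_q$, and the smallest odd index in the case of $WO_q$.
Distinct monomials in $c_1,\dots,c_q$ are independent polynomials on
$\mathfrak{gl}(V)$. So Theorem \ref{key} gives (b) and (c).

For the last assertion take the divergence-free algebra $\g$. If $i_1\ge2$,
then $c_{i_1}c_J$ is a monomial in $c_2,\dots,c_q$. Such monomials are
independent on $\mathfrak{sl}(V)$, and Theorem \ref{key} applies again. \qed
\end{demo}

\begin{corollary}\label{cor}
A class of positive degree in $H^*(W_q)$ is constant along all deformations
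of finite order on closed manifolds if and only if it is a combination of
rigid classes. Moreover, the Taylor coefficients of orders $q+1,\dots,N$ of
the variable classes satisfy no linear relation which is valid for all
deformations of order $N$ on closed manifolds.
\end{corollary}

\begin{demo}{Proof}
The first statement follows from Lemma \ref{rigid} and Theorem \ref{main}.
For the second, write $\Delta_k(u)$ for the coefficient of $t^k$. Suppose
that $\sum_{k=q+1}^N\Delta_k(u_k)=0$ for all deformations, where the $u_k$
are combinations of variable classes. We may substitute for $t$ any
polynomial without constant term. The substitutions $t\mapsto\lambda t$ show
that $\Delta_k(u_k)=0$ for each $k$ separately. Hence $u_{q+1}=0$. For
$k>q+1$, substitute $t\mapsto t+\lambda t^{k-q}$ in the deformation of
Theorem \ref{main}. Then $\Delta_k(u_k)$ becomes a polynomial in $\lambda$
whose linear coefficient is $(q+1)\delta(u_k)$. So $u_k=0$. \qed
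\end{demo}

\subsection{Homology of the deformed Lie algebroid}\label{hom}
Choose a volume form $\mu$ on the manifold $M$ of Theorem \ref{main}. The
map $a\mapsto i_a\mu$ identifies the multisections of $F_t$ with $\I^q$.
Hence the formula
$$i_{\p a}\,\mu=(-1)^{|a|}\,d\,i_a\mu$$
defines a homology operator $\p$ on these multisections. In the language of
\cite{GMM}, it is the generating operator for the divergence of $\mu$ pulled
back by the anchor. Thus
$$H_k(F_t,\p)\cong H^{\dim M-k}(\I^q,d).$$
Every monomial $y_Ic_J$ with $|J|=q$ gives a closed form in $\I^q$, whatever
the subset $I\subset\{1,\dots,q\}$. So it gives a homology class. This
includes monomials whose de Rham class is rigid or zero.

\begin{theorem}
For the first deformation in Theorem \ref{main}, the $2^qp(q)$ classes
$y_Ic_J$ with $|J|=q$ are linearly independent over $\R$ in $H_*(F_t,\p)$.
\end{theorem}

\begin{demo}{Proof}
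Write a real combination of these monomials as $u+y_1v$, where $u$ and $v$
do not contain $y_1$. Suppose that its form equals $d\beta$ with
$\beta\in\I^q$. Since $c_1(\Om)\wedge\beta\in\I^{q+1}=0$, multiplication by
the modular form $y_1=\on{tr}\om$ shows that the form of $y_1u$ is exact on
$M$. But $y_1u$ is a combination of variable classes from \eqref{vey}, so
$u=0$ by Theorem \ref{main}. Then the form of $y_1v$ is exact, and $v=0$ for
the same reason. \qed
\end{demo}

\subsection{Remark}
The order $q+1$ in Theorem \ref{main} cannot be lowered for transversely
affine foliations. Let $\om'$ be a Bott connection for any deformation of
such a foliation, and let $\om_0$ be the flat connection at $t=0$. By
Cartan's lemma, $(\om_0-\om'_0)^a_b=\sum_cs^a_{bc}\theta_0^c$ with $s$
symmetric in $b,c$. Adding $\sum_cs^a_{bc}\theta^c$ to $\om'$ gives a Bott
connection to which \ref{lead} applies. So all variable classes are
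divisible by $t^{q+1}$.

\subsection{Remark}
For small real $t$, the kernels of $\sum_kt^k\theta_k$ form a smooth family
of plane fields on $M$. Their Frobenius tensors are $O(t^{N+1})$, with $N$
as large as we like, while the secondary classes already move at order
$t^{q+1}$. Consequently, Heitsch's theorem cannot be extended to any further
class by an argument which uses integrability only up to a fixed finite
order in $t$. The manifold $M$ depends on $N$, however, and our construction
does not remove the error term.

\medskip\noindent
\textbf{Question.} \textit{Can the deformation in Theorem \ref{main} be
chosen to be the Taylor polynomial of a smooth family of foliations?}

\end{document}
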